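\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bh}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\nb}{\bar n}
\newcommand{\xbl}{\left(\sum_{n=1}^\infty\ell_{\infty}^n\right)_2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The $(\beta)$-distortion of Heisenberg groups]{On the $(\beta)$-distortion of infinite-dimensional Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ball of radius $R$ in the integer lattice of the Heisenberg group over Hilbert space has distortion $\Omega((\log R/\log\log R)^{1/q})$ in every Banach space with a $(\beta)$-modulus of power type $q$. This order, double logarithm included, is attained for every $q\ge2$. More generally, a net of a Heisenberg group over a space with property $(\beta)$ embeds bi-Lipschitzly into a space with property $(\beta)$ if and only if the defining form is compact. All these groups are umbel convex, so the obstruction does not come from trees. This settles two questions raised by Baudier and Gartland.
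\end{abstract}

\maketitle

\section{Introduction}

We start with the spaces under study. Let $X$ be a real Banach space and $\omega$ a nonzero antisymmetric bilinear form on $X$ with $|\omega(x,y)|\le\|x\|\|y\|$. The \emph{Heisenberg group} $\bh(\omega)$ is $X\times\br$ with the product
$$(x,s)(y,t)=(x+y,\,s+t+\omega(x,y)).$$
The gauge $N(x,s):=\max\{\|x\|,|s|^{1/2}\}$ is symmetric and subadditive, so $d(g,h):=N(g^{-1}h)$ is a left-invariant metric. Explicitly,
$$d\big((x,s),(y,t)\big)=\max\big\{\|y-x\|,\ |t-s-\omega(x,y)|^{1/2}\big\}.$$
We write $Z^t:=(0,t)$ for the central elements. The dilation $(x,s)\mapsto(\lambda x,\lambda^2s)$ multiplies distances by $\lambda$. Renorming $X$ or rescaling $\omega$ changes $\bh(\omega)$ only by a bi-Lipschitz isomorphism. The form is \emph{compact} if the operator $A\colon X\to X^*$, $Ax=\omega(x,\cdot)$, is compact.

Every $g$ is a product of five elements $(x,0)$ with $\|x\|=O(N(g))$, so $d$ is equivalent to the Carnot--Carath\'eodory metric. A \emph{net} is a subset that is $a$-separated and $b$-dense for some $a,b>0$. Joining the points of a maximal $1$-separated set when their distance is at most $3$ gives a connected graph $G(\omega)$, whose graph metric is equivalent to $d$.

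The main example is complex $\ell_2$, seen as a real space, with $\omega_0(x,y)=\sum_n\operatorname{Im}(\bar x_ny_n)$. Its \emph{integer lattice} $\Gamma$ consists of the pairs $(x,s)$ where $s\in\bz$ and $x$ is a finitely supported sequence of Gaussian integers. We put $\Gamma_R:=\{g\in\Gamma\ |\ N(g)\le R\}$.

\medskip

Now let $Y$ be a Banach space. Its $(\beta)$-modulus is
$$\overline\beta_Y(t):=1-\sup\Big\{\inf_n\tfrac12\|x+y_n\|\ \Big|\ x,y_n\in B_Y,\ \inf_{n\ne m}\|y_n-y_m\|\ge t\Big\},$$
and its modulus of asymptotic uniform convexity is
$$\overline\delta_Y(t):=\inf_{x\in S_Y}\ \sup_{\dim(Y/W)<\infty}\ \inf_{y\in S_W}\|x+ty\|-1.$$
The norm has Rolewicz property $(\beta)$, respectively is a.u.c., if the corresponding modulus is positive for $t>0$. A modulus has power type $q$ if it is at least $ct^q$ on $(0,1]$ for some $c>0$. As in \cite{B}, $\cC_{(\beta)}$ and $\cC_{(\beta_q)}$ are the classes of separable spaces with an equivalent norm having property $(\beta)$, respectively a $(\beta)$-modulus of power type $q$. The least distortion of an embedding of a metric space $M$ into $Y$ is $c_Y(M)$.

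We use two results of the linear theory. A separable space is in $\cC_{(\beta)}$ if and only if it is reflexive, a.u.c.\ renormable and asymptotically uniformly smooth (a.u.s.) renormable \cite{DKLR}. A separable reflexive space that is a.u.c.\ (respectively a.u.s.) has an equivalent such norm with a modulus of power type \cite{KOS}.

\medskip

Our question is which infinite graphs embed into a member of $\cC_{(\beta)}$. Every locally finite metric space embeds into
$$E:=\xbl\in\cC_{(\beta_2)}$$
with a universal distortion \cite{BL}, so any obstruction must involve infinitely many points in a bounded set. The familiar ones come from countably branching trees \cite{BKL,B}, parasol graphs \cite{B} and diamond graphs \cite{BCD}, and from Hamming graphs \cite{KR} and interlaced graphs \cite{K}.

In the local theory, trees and diamonds have a companion of a different nature, the Heisenberg group. After the work of Austin, Naor and Tessera \cite{ANT}, Lafforgue and Naor \cite{LN} proved that balls of radius $R$ in the three-dimensional discrete Heisenberg group have distortion $\Omega((\log R)^{1/q})$ in every $q$-uniformly convex space. These balls are finite, so the theorem says nothing about $E$. Baudier and Gartland \cite{BG} looked for an asymptotic counterpart. They showed that $\bh(\omega)$ is infrasup-umbel $p$-convex when $X$ has a $(\beta)$-modulus of power type $p\ge2$, and asked whether it is umbel $p$-convex. They noted that their invariant gives no lower bound for $\Gamma$, and considered it plausible that $\Gamma$ embeds into a member of $\cC_{(\beta_2)}$.

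\medskip

In Section 2.1 we show that it embeds into no member of $\cC_{(\beta)}$. Precisely, if $Y\in\cC_{(\beta_q)}$ then
$$c_Y(\Gamma_R)=\Omega\Big(\Big(\frac{\log R}{\log\log R}\Big)^{1/q}\Big),$$
and the same bound holds in reflexive spaces with an a.u.c.\ modulus of power type $q$. The new ingredient is a holonomy effect. If a closed polygon is written along a list of coordinates, then shifting the list by one place costs little, but it produces a vertical displacement equal to twice the enclosed area. We combine this with iterated weak limits in the manner of Kalton and Randrianarivony \cite{KR}, and with the usual averaging of commutators over a box. The comparison of shifted tuples goes back to Kalton \cite{K}.

In Section 2.2 we decide, for every $X\in\cC_{(\beta)}$ and every $\omega$, whether $G(\omega)$ embeds into a space with property $(\beta)$. Section 2.3 shows that the bound for $\Gamma_R$ is optimal for each $q\ge2$. Section 3 answers the question on umbel convexity positively, and draws consequences for the asymptotic Ribe program and for finite determinacy.

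\section{Embeddability into spaces with Rolewicz property $(\beta)$}

\subsection{Integer lattices}
All we need from the target space is the following standard inequality.

\begin{lemma}\label{auc}
Suppose that $\overline\beta_Y$ has power type $q$, or that $Y$ is reflexive and $\overline\delta_Y$ has power type $q$. There is $c>0$ such that, for every bounded countable family $(y_i)$ in $Y$ and every ultrafilter $\cV$ on its index set, the weak limit $y$ of $(y_i)$ along $\cV$ satisfies
\begin{equation}\label{lower}
\lim_{\cV}\|y_i\|^q\ge\|y\|^q+c\lim_{\cV}\|y_i-y\|^q.
\end{equation}
\end{lemma}

\begin{proof}
Property $(\beta)$ implies reflexivity, and the weak topology is metrizable on bounded separable subsets of a reflexive space. So it is enough to consider a sequence $y+z_n$ with $(z_n)$ weakly null, $\|z_n\|\to b>0$ and $\|y+z_n\|$ convergent. Taking $c\le1$, we may assume $y\neq0$.

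Suppose $\overline\beta_Y(t)\ge c_0t^q$. By homogeneity it suffices to show that $\|y\|^q+cb^q\le1$ whenever $\sup_n\|y+z_n\|\le1$. A subsequence of $(z_n)$ is $b/2$-separated, and $x=y/\|y\|$ satisfies $\liminf_n\|x+y+z_n\|\ge1+\|y\|$. Hence $\|y\|\le1-2c_0(b/2)^q$, which is enough.

Suppose $\overline\delta_Y(t)\ge c_0t^q$, and normalize so that $\|y\|=1$. Then $\lim_n\|y+z_n\|$ is at least $1+c_0b^q$ if $b\le1$. By convexity it is at least $1+c_0b$ if $b>1$. In both cases \eqref{lower} follows.
\end{proof}

We prove the lower bound in the generality needed for Section 2.2. A sequence $(e_n,f_n)_{n\ge1}$ in $X\times X$ is \emph{symplectic} if $\omega(e_n,f_n)=1$ and $\omega$ vanishes on any two of these vectors with different indices. For $\zeta=a+ib\in\mathbb C$ we write $\zeta u_n:=ae_n+bf_n$, so that $\omega(\zeta u_n,\zeta'u_n)=\operatorname{Im}(\bar\zeta\zeta')$. Throughout this subsection we fix a symplectic sequence with an \emph{upper $p$-estimate} for some $p\in(1,\infty)$:
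\begin{equation}\label{upper}
\Big\|\sum_n\zeta_nu_n\Big\|\le\kappa\Big(\sum_n|\zeta_n|^p\Big)^{1/p}.
\end{equation}
Necessarily $\kappa\ge1$. Its lattice $\Gamma$ is the subgroup of all $(\sum_n\zeta_nu_n,s)$, where the sum is finite, $\zeta_n\in\bz[i]$ and $s\in\bz$. Since the coordinates are recovered by pairing with $e_n$ and $f_n$, the lattice is $1/\kappa$-separated. For $\omega_0$ we take the unit vectors $e_n$ and $f_n=ie_n$, with $p=2$ and $\kappa=1$.

Let $m$ and $\rho$ be positive integers with $m$ dividing $\rho$. Let $\gamma(0),\gamma(1),\dots,\gamma(4m)$ run counterclockwise around the square with vertices $0,\rho,\rho+i\rho,i\rho$, in steps of length $\rho/m$, with $\gamma(0)=\gamma(4m)=0$. Put $M=4m-1$. For a tuple of \emph{labels} $\nb=(n_1<\dots<n_M)$ define
$$x_\rho(\nb):=\sum_{j=1}^M\gamma(j)u_{n_j}.$$

\begin{lemma}[Sliding loop lemma]\label{slide}
Let $n_0<n_1<\dots<n_M$, and put $x=x_\rho(n_1,\dots,n_M)$ and $x'=x_\rho(n_0,\dots,n_{M-1})$. If $w$ is a combination of vectors $e_n,f_n$ with $n\notin\{n_0,\dots,n_M\}$, then for every $t\in\br$
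$$d\big((w+x,t),(w+x',t+2\rho^2)\big)\le\kappa(4m)^{1/p}\frac\rho m.$$
\end{lemma}

\begin{proof}
Since $\gamma(0)=\gamma(M+1)=0$, we have
$$x=\sum_{j=0}^M\gamma(j)u_{n_j}\qquad\text{and}\qquad x'=\sum_{j=0}^M\gamma(j+1)u_{n_j}.$$
The shoelace formula for the area of a polygon gives
$$\omega(w+x,w+x')=\omega(x,x')=\sum_{j=0}^M\operatorname{Im}\big(\overline{\gamma(j)}\,\gamma(j+1)\big)=2\rho^2.$$
The vertical term in the distance therefore vanishes, and the distance is $\|x'-x\|$. This vector has $4m$ coefficients of modulus $\rho/m$, and \eqref{upper} applies.
\end{proof}

For large $m$, the lemma says that a vertical displacement of size about $\rho$ can be traded for a change of labels at a cost much smaller than $\rho$. The part of an embedding that does not depend on these labels cannot see that displacement. Placing one loop at each scale will force different scales into asymptotically independent directions of $Y$.

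\begin{theorem}\label{main}
Let $\Gamma$ be the lattice of a symplectic sequence with an upper $p$-estimate, $p>1$. Let $Y$ be a Banach space with an equivalent norm satisfying one of the hypotheses of Lemma \ref{auc}. Then
$$c_Y(\Gamma_R)=\Omega\Big(\Big(\frac{\log R}{\log\log R}\Big)^{1/q}\Big).$$
\end{theorem}

\begin{proof}
We may assume that $Y$ satisfies \eqref{lower}. Let $f\colon\Gamma_R\to Y$ be non-contractive and $L$-Lipschitz. Put $m=\lceil(40\kappa L)^{p/(p-1)}\rceil$, so that
\begin{equation}\label{m}
\kappa(4m)^{1/p}\le\frac m{10L}.
\end{equation}
Let $S$ be the largest integer with $(4m)^{S+1}\le R$. We shall prove that
\begin{equation}\label{goal}
S\le c^{-1}(1296\,\kappa L)^q.
\end{equation}
Since $\log R<(S+2)\log(4m)$, this gives $\log R\lesssim L^q\log(2L)$, and the theorem follows. We may assume $S\ge1$.

\medskip
\noindent\textit{The configurations.}
For $1\le s\le S$ put $\rho_s=(4m)^{S+1-s}$ and $x_s=x_{\rho_s}$. By \eqref{upper} and \eqref{m}, $\|x_s(\nb)\|\le m\rho_s/(7L)$ for all $\nb$. Also $\sum_{r>s}\rho_r\le\rho_s/(3m)$. Hence, whatever the labels,
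\begin{equation}\label{tail}
\sum_{r>s}\|x_r(\nb^r)\|\le\frac{\rho_s}{21L}.
\end{equation}
The first coordinate plane is reserved for the boxes
$$Q_k:=\{(ae_1+bf_1,t)\in\Gamma\ |\ |a|,|b|\le k\rho_1,\ |t|\le k^2\rho_1^2\},\qquad 1\le k\le4.$$
A list $\nb^1,\dots,\nb^s$ of $M$-tuples is \emph{admissible} if its concatenation is strictly increasing and starts above $1$. For $g\in Q_4$ and an admissible list of length $S$, let
$$F(g)=F(g;\nb^1,\dots,\nb^S):=f\Big(g\cdot\Big(\sum_{s=1}^Sx_s(\nb^s),0\Big)\Big).$$
The argument of $f$ has gauge at most $6\kappa\rho_1+m\rho_1/5\le m\rho_1\le R$, so $F$ is well defined.

Fix a free ultrafilter $\cU$ on $\bn$. Let $\cV$ be its $M$-th tensor power, so that a limit along $\cV$ is the iterated limit $\lim_{n_1,\cU}\cdots\lim_{n_M,\cU}$. Put $F_S=F$, and define by downward induction
$$F_{s-1}(g;\nb^1,\dots,\nb^{s-1}):=\operatorname*{weak-lim}_{\nb^s,\cV}F_s(g;\nb^1,\dots,\nb^s),\qquad D_s:=F_s-F_{s-1}.$$

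\medskip
\noindent\textbf{Fact 1:} For $g\in Q_1$, $1\le s\le S$ and all admissible labels,
$$\|D_s(gZ^{2\rho_s^2})-D_s(g)\|\ge\rho_s.$$

\noindent\textit{Proof of Fact 1.}
Write $g'=gZ^{2\rho_s^2}$ and complete the labels to an admissible list of length $S$. As $f$ is non-contractive, $\|F(g')-F(g)\|\ge\sqrt2\rho_s$.

Replacing the tuples $\nb^{s+1},\dots,\nb^S$ by other ones moves the argument of $f$ by at most $2\rho_s/(21L)$, by \eqref{tail}. The norm is weakly lower semicontinuous, so $\|F(h)-F_s(h)\|\le\rho_s/10$ for $h=g$ and for $h=g'$.

Finally, take iterated weak limits along $\cU$ over $M+1$ labels $n_0<\dots<n_M$, with the tuples $\nb^{s+1},\dots,\nb^S$ sent to infinity first, in the expression
$$F\big(g';\dots,\nb^{s-1},(n_0,\dots,n_{M-1}),\nb^{s+1},\dots\big)-F\big(g;\dots,\nb^{s-1},(n_1,\dots,n_M),\nb^{s+1},\dots\big).$$
The first term does not depend on $n_M$ and the second does not depend on $n_0$. The limit is therefore $F_{s-1}(g')-F_{s-1}(g)$. By Lemma \ref{slide} and \eqref{m}, the expression always has norm at most $\rho_s/10$, and so does its limit. Altogether
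$$\|D_s(g')-D_s(g)\|\ge\Big(\sqrt2-\frac3{10}\Big)\rho_s\ge\rho_s.$$

\medskip
Let $\Sigma=\{(\pm e_1,0),(\pm f_1,0)\}$, and write $\nabla_\sigma D(g):=D(g\sigma)-D(g)$ for $\sigma\in\Sigma$. Note that $Q_3\Sigma\subset Q_4$. We denote by $\mathbb E$ the average over $(g,\sigma)\in Q_3\times\Sigma$.

\medskip
\noindent\textbf{Fact 2:} For $1\le s\le S$ and all admissible labels, $\mathbb E\|\nabla_\sigma D_s(g)\|\ge1/1296$.

\medskip
\noindent\textit{Proof of Fact 2.}
With $\rho=\rho_s$ we have
$$Z^{2\rho^2}=(e_1,0)^\rho\,(f_1,0)^\rho\,(-e_1,0)^\rho\,(-f_1,0)^\rho,$$
a word of length $4\rho$ in $\Sigma$. Each initial segment $v$ of this word has the form $(ae_1+bf_1,t)$ with $0\le a,b\le\rho$ and $0\le t\le2\rho^2$. Thus $g\mapsto gv$ is an injection of $Q_1$ into $Q_3$. Summing Fact 1 over $Q_1$ and using the triangle inequality along the word, we get
$$|Q_1|\,\rho\le4\rho\sum_{g\in Q_3}\sum_{\sigma\in\Sigma}\|\nabla_\sigma D_s(g)\|.$$
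The fact follows because $|Q_3|\le81|Q_1|$ and $|\Sigma|=4$.

\medskip
\noindent\textit{Summation over the scales.}
Fix $(g,\sigma)\in Q_3\times\Sigma$ and put $\Delta_s=\nabla_\sigma F_s(g)$. The element $\sigma$ commutes with $(\sum_sx_s(\nb^s),0)$, so $\|\Delta_S\|\le\kappa L$. Since $\Delta_{s-1}$ is the weak limit of $\Delta_s$ in the variable $\nb^s$, inequality \eqref{lower} gives
$$\lim_{\nb^s,\cV}\|\Delta_s\|^q\ge\|\Delta_{s-1}\|^q+c\lim_{\nb^s,\cV}\|\nabla_\sigma D_s(g)\|^q.$$
Take the limits over the earlier tuples and sum over $s$. This yields
$$c\sum_{s=1}^S\ \lim_{\nb^1,\cV}\cdots\lim_{\nb^s,\cV}\|\nabla_\sigma D_s(g)\|^q\le(\kappa L)^q.$$
The finite average $\mathbb E$ commutes with the limits. By Fact 2 and Jensen's inequality, each of the $S$ terms has average at least $1296^{-q}$. This proves \eqref{goal}.
\end{proof}

\subsection{Heisenberg groups over spaces with property $(\beta)$}
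Theorem \ref{main} applies to every non-compact form on such a space.

\begin{lemma}\label{extract}
If $X\in\cC_{(\beta)}$ and $\omega$ is not compact, then $X$ contains a symplectic sequence with an upper $p$-estimate for some $p>1$.
\end{lemma}

\begin{proof}
As $X$ is reflexive, there are a weakly null sequence $(x_n)$ and a bounded sequence $(y_n)$ with $\inf_n\omega(x_n,y_n)>0$. We may assume that $(y_n)$ converges weakly to some $y$. Since $\omega(x_n,y)\to0$, we may replace $y_n$ by $y_n-y$. Thus both sequences are weakly null and, after discarding finitely many terms, $\omega(x_n,y_n)\ge2\eta>0$.

The space $X$ has an equivalent a.u.s.\ norm of some power type $p>1$. In such a space every weakly null sequence has a subsequence dominated by the unit vector basis of $\ell_p$ (see \cite{KOS}). So we may assume that $(x_n)$ and $(y_n)$ are both dominated by this basis.

Suppose that $e_j,f_j$ have been chosen for $j<k$. Their common $\omega$-annihilator $W$ has finite codimension, so the distances from $x_n$ and $y_n$ to $W$ tend to $0$. Choose $n_k>n_{k-1}$ and $e_k,f_k'\in W$, within $2^{-k}$ of $x_{n_k}$ and $y_{n_k}$ respectively, with $\omega(e_k,f'_k)\ge\eta$. Put $f_k=f_k'/\omega(e_k,f'_k)$. Summable perturbations and bounded multipliers preserve domination by the $\ell_p$-basis, so \eqref{upper} holds.
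\end{proof}

\begin{theorem}\label{dichotomy}
Let $X\in\cC_{(\beta)}$ and let $\cN$ be a net of $\bh(\omega)$. The following assertions are equivalent:
\begin{enumerate}
\item $\omega$ is compact,
\item $\cN$ embeds bi-Lipschitzly into a Banach space with property $(\beta)$,
\item $\cN$ embeds bi-Lipschitzly into a reflexive a.u.c.\ Banach space.
\end{enumerate}
\end{theorem}

\begin{proof}
The net is countable, so the targets may be taken separable, and then (2) implies (3).

Assume that $\omega$ is not compact, and let $\Gamma$ be the lattice given by Lemma \ref{extract}. If $\cN$ is $b$-dense, dilate $\Gamma$ until it is $4b$-separated and move each point to a point of $\cN$ within distance $b$. This embeds $\Gamma$ into $\cN$ with distortion at most $3$. A separable reflexive a.u.c.\ space can be renormed with a modulus of power type, so Theorem \ref{main} shows that (3) fails.

Assume now that $\omega$ is compact. We use the gluing technique of Baudier and Lancien \cite{BL}. After a dilation, $\cN$ is $10$-separated. Write $g=(x_g,s_g)$, and for $k\ge1$ let $\cN_k=\{g\in\cN\ |\ N(g)\le2^k\}$. The set $\{(Ax_g,s_g)\ |\ g\in\cN_k\}$ is totally bounded, and $\omega(x_g,x_h)=\langle Ax_g-Ax_h,x_h\rangle$. Hence $\cN_k$ has a finite partition $\mathcal P_k$ into nonempty sets such that
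\begin{equation}\label{flat}
d(g,h)\le\max\{\|x_g-x_h\|,1\}\qquad\text{whenever }g,h\in P\in\mathcal P_k.
\end{equation}
Let $o$ be the identity, and define on $\bh(\omega)$ the map
$$\varphi_k(g):=\big(d(g,P)-d(o,P)\big)_{P\in\mathcal P_k}\in\ell_\infty(\mathcal P_k).$$
It is $1$-Lipschitz and $\|\varphi_k(g)\|\le N(g)$.

Let $g\ne h$ be in $\cN_k$, with $g\in P\in\mathcal P_k$. Then $\delta:=d(h,P)\le\|\varphi_k(g)-\varphi_k(h)\|$. Pick $h'\in P$ with $d(h,h')\le\delta+1$. By \eqref{flat}, $d(g,h')\le\|x_g-x_h\|+\delta+1$. Thus $d(g,h)\le\|x_g-x_h\|+2\delta+2$, and since $d(g,h)\ge10$,
\begin{equation}\label{local}
d(g,h)\le2\|x_g-x_h\|+4\|\varphi_k(g)-\varphi_k(h)\|.
\end{equation}

Let $\chi_k\colon\br\to[0,1]$ be $2^{3-k}$-Lipschitz, equal to $1$ on $[2^{k-2},2^k]$ and to $0$ outside $(2^{k-3},2^{k+1})$. Put
$$\Psi(g):=\Big(x_g,\ N(g),\ \big(\chi_k(N(g))\,\varphi_k(g)\big)_{k\ge1}\Big)\in X\oplus_2\br\oplus_2E,$$
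where the spaces $\ell_\infty(\mathcal P_k)$ are placed in distinct summands of $E$. Each map $\chi_k(N(\cdot))\varphi_k$ is $17$-Lipschitz, and at most four of them are nonzero at a given point. So $\Psi$ is Lipschitz.

Let $g\neq h$ be in $\cN$ with $N(g)\le N(h)$. If $N(g)\le N(h)/2$, then $d(g,h)\le3(N(h)-N(g))$. Otherwise both gauges lie in $[2^{k-2},2^k]$ for some $k\ge1$, and \eqref{local} applies. So $\Psi$ is a bi-Lipschitz embedding. Its target is reflexive, a.u.c.\ renormable and a.u.s.\ renormable, hence belongs to $\cC_{(\beta)}$.
\end{proof}

By Pitt's theorem every bounded form on $\ell_p$ is compact when $p>2$. When $p\le2$ the form $\omega_0$ is bounded and not compact on $\ell_p\oplus\ell_p\simeq\ell_p$. This gives a threshold.

\begin{corollary}
Let $1<p<\infty$. The graphs $G(\omega)$ over $\ell_p$ all embed bi-Lipschitzly into spaces with property $(\beta)$ if and only if $p>2$.
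\end{corollary}

\subsection{Optimality of the results}
In this subsection $\Gamma$ is the integer lattice of $\bh(\omega_0)$, and $Y_q:=\ell_q(E)$ with $2\le q<\infty$. Note that $Y_2$ embeds isometrically into $E$.

The space $Y_q$ belongs to $\cC_{(\beta_q)}$. Indeed, it is an $\ell_q(\ell_2)$-sum of finite-dimensional spaces. For $y\in Y_q$ let $|y|\in\ell_q(\ell_2)$ be the array of the norms of its components. Let $x,y_n\in B_{Y_q}$ with $(y_n)$ $t$-separated. Along a subsequence, $y_n$ converges componentwise to some $y\in Y_q$ and $\|y_n-y\|\ge t/2$. Removing a finite set of components that carries most of $x$ and $y$, we see that $\||y_n|-|x|\|\ge t/3$ for large $n$. Now $\|x+y_n\|\le\||x|+|y_n|\|$, and $\ell_q(\ell_2)$ is uniformly convex of power type $q$. This proves the claim.

\begin{proposition}\label{optimal}
For $2\le q<\infty$ one has $c_{Y_q}(\Gamma_R)=O\big((\log R/\log\log R)^{1/q}\big)$.
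\end{proposition}

The idea is to treat a whole range of scales at once inside a single summand $\ell_\infty^n$, chosen according to where the tail of $x$ becomes small. The next lemma makes this choice in a Lipschitz way, almost orthogonally across scales. For a finitely supported sequence $x=(x_n)_{n\ge1}$ and $n\ge0$, put $T_n(x):=(\sum_{j>n}|x_j|^2)^{1/2}$.

\begin{lemma}\label{select}
There are maps $x\mapsto y^k(x)=(y_n^k(x))_{n\ge0}\in\ell_2$, for $k\in\bz$, defined on finitely supported sequences and with nonnegative entries, such that with $r=2^k$:
\begin{enumerate}
\item $y_n^k(x)=0$ unless $T_n(x)\le2r$,
\item $r/2\le\|y^k(x)\|\le3r$,
\item $\big(\sum_k\|y^k(x)-y^k(x')\|^2\big)^{1/2}\le500\|x-x'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the convention $|x_0|=T_{-1}=\infty$. Let $\alpha(t)=\min\{1,(2-t)^+\}$ and $\theta(t)=\min\{1,(4t-1)^+\}$, and put
$$y_n^k(x):=\min\{|x_n|,r\}\ \alpha(T_n/r)\ \theta(T_{n-1}/r).$$
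Assertion (1) is clear. Separating the first $n$ with $T_n\le2r$ from the later ones gives
\begin{equation}\label{mass}
\sum_{n\,:\,T_n\le2r}\min\{|x_n|,r\}^2\le5r^2,
\end{equation}
which proves the upper bound in (2). The indices with $T_n\le r$ and $T_{n-1}\ge r/2$ form an interval $[n_1,n_2]$ on which both cutoffs equal $1$. Moreover $\sum_{n=n_1}^{n_2}|x_n|^2=T_{n_1-1}^2-T_{n_2}^2\ge3r^2/4$. This gives the lower bound in (2).

For (3), let $v=x'-x$. All factors in $y_n^k$ are Lipschitz along the segment from $x$ to $x'$. So it suffices to bound the derivative in the direction $v$ at almost every point of the segment. We call that point $x$ again and denote derivatives by a dot. Put
$$I_j=\{n\ge1\ |\ 2^{j-1}<T_{n-1}\le2^j\},\qquad b_j=\|v\mathbf 1_{I_j}\|,\qquad c_k=\sum_{j\le k+2}2^{j-k}b_j.$$
The sets $I_j$ are disjoint, they cover the support of $x$, and $\|x\mathbf 1_{I_j}\|\le2^j$. By Young's inequality, $(\sum_kc_k^2)^{1/2}\le8\|v\|$.

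If $r/4\le T_n\le2r$, then the Cauchy--Schwarz inequality on each $I_j$ gives
$$|\dot T_n|\le\frac1{T_n}\sum_{l>n}|x_l||v_l|\le\frac4r\sum_{j\le k+1}2^jb_j\le4c_k.$$
Hence the two cutoffs have derivatives bounded by $4c_k/r$ and $16c_k/r$. They contribute only when $T_n\le2r$. By \eqref{mass}, their total contribution to $\|\dot y^k\|$ is at most $60c_k$.

The derivative of $\min\{|x_n|,r\}$ is at most $|v_n|$. It contributes only when $n\ge1$, $|x_n|\le r$, $T_n\le2r$ and $T_{n-1}>r/4$. Such an $n$ lies in some $I_j$ with $k-1\le j\le k+2$, so this contribution is at most $2c_k$. Thus $\|\dot y^k\|\le62c_k$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
Let $\lambda\ge2$ be a power of $2$ and let $W=\lceil\log(2R)/\log\lambda\rceil$. For $n\ge0$ let $C_n$ be the finite set of all $(x,s)\in\Gamma_R$ with $T_n(x)=0$. Erasing the coordinates of $x$ beyond the $n$-th shows that every $(x,s)\in\Gamma_R$ is within distance $T_n(x)$ of a point of $C_n$.

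Fix $0\le w<W$. Let $r=\lambda^w/8=2^{k(w)}$ and write $y$ for $y^{k(w)}$. For $g=(x,s)\in\Gamma_R$ define
$$\varphi_n(g):=\big((8\lambda r-d(g,c))^+\big)_{c\in C_n}\in\ell_\infty(C_n),\qquad\Phi_w(g):=\big(r^{-1}y_n(x)\varphi_n(g)\big)_{n\ge0}\in E,$$
placing the spaces $\ell_\infty(C_n)$ in distinct summands of $E$. For $h=(x',s')\in\Gamma_R$ we have $\Phi_w(g)-\Phi_w(h)=U_w+V_w$, where
$$U_w=\big(r^{-1}y_n(x)(\varphi_n(g)-\varphi_n(h))\big)_n,\qquad V_w=\big(r^{-1}(y_n(x)-y_n(x'))\varphi_n(h)\big)_n.$$
Each $\varphi_n$ is $1$-Lipschitz and bounded by $8\lambda r$. The integers $k(w)$ are distinct and $q\ge2$, so Lemma \ref{select} gives
\begin{equation}\label{UV}
\|U_w\|\le3d(g,h),\qquad\Big(\sum_w\|V_w\|^q\Big)^{1/q}\le4000\lambda\|x-x'\|.
\end{equation}
Since $E$ contains $\ell_2$ isometrically, we can define
$$\Psi(g):=\big(x,\ \lambda^{-1}\Phi_0(g),\dots,\lambda^{-1}\Phi_{W-1}(g)\big)\in Y_q.$$

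\medskip
\noindent\textit{Expansion of the embedding.}
By \eqref{UV}, the Lipschitz constant of $\Psi$ is at most $4001+3W^{1/q}/\lambda$.

\medskip
\noindent\textit{Compression of the embedding.}
Let $D=d(g,h)\in[1,2R]$, and choose $w$ with $8r\le D\le8\lambda r$. If $y_n(x)\neq0$, there is $c\in C_n$ with $d(g,c)\le2r$. Looking at the coordinate $c$ gives $\|\varphi_n(g)-\varphi_n(h)\|\ge D-4r\ge D/2$. Hence $\|U_w\|\ge D/4$, and by \eqref{UV}
$$\frac D{4\lambda}\le\lambda^{-1}\|\Phi_w(g)-\Phi_w(h)\|+4000\|x-x'\|\le4001\|\Psi(g)-\Psi(h)\|.$$

The distortion of $\Psi$ is therefore $O(\lambda+W^{1/q})$. We conclude by taking $\lambda$ of the order of $(\log R)^{1/(2q)}$.
\end{proof}

\begin{corollary}\label{sharp}
For $2\le q<\infty$ one has $c_{Y_q}(\Gamma_R)=\Theta\big((\log R/\log\log R)^{1/q}\big)$. In particular $c_E(\Gamma_R)=\Theta\big(\sqrt{\log R/\log\log R}\big)$.
\end{corollary}

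For the countably branching trees, the lower bound of \cite{B} in $\cC_{(\beta_q)}$ has the same order as the one for binary trees in $q$-uniformly convex spaces. For Heisenberg groups the two theories differ. By \cite{LN}, $\Gamma_R$ has distortion $\Omega((\log R)^{1/q})$ in every $q$-uniformly convex space, and $Y_q$ does strictly better. We have proved a matching upper bound only for the lattice over Hilbert space.

\section{Applications}

\subsection{Asymptotic Ribe program}
Following \cite{BG}, a metric space satisfies the \emph{$p$-umbel inequality} with constant $K$ if, for all points $w,z$ and all sequences $(g_i)$,
\begin{equation}\label{umbel}
\frac1{2^p}\inf_id(w,g_i)^p+\frac1{K^p}\inf_i\liminf_jd(g_i,g_j)^p\le\frac12d(z,w)^p+\frac12\sup_id(z,g_i)^p.
\end{equation}
Two facts are proved in \cite[Section 2]{BG}. A Banach space with a $(\beta)$-modulus of power type $p>1$ satisfies \eqref{umbel} for some $K$. A metric space satisfying \eqref{umbel} is umbel $p$-convex, a bi-Lipschitz invariant that passes to subsets. Moreover, by \cite[Theorem A]{BG}, a Banach space is umbel $p$-convex for some $p>1$ if and only if it has an equivalent norm with property $(\beta)$.

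\begin{proposition}\label{umbelH}
If $X$ has a $(\beta)$-modulus of power type $p>1$, then $(\bh(\omega),d)$ satisfies the $p$-umbel inequality. In particular it is umbel $p$-convex.
\end{proposition}

\begin{proof}
We may assume that $z$ is the identity. Write $w^{-1}=(x,s)$ and $g_i=(y_i,t_i)$, and put $a=N(w)$ and $b=\sup_iN(g_i)$. We may assume $b<\infty$.

Passing to a subsequence can only increase the left side of \eqref{umbel}. So we may suppose that $y_i\to y$ weakly and $t_i\to t$. Then
$$\lim_i\lim_j\big(t_j-t_i-\omega(y_i,y_j)\big)=-\omega(y,y)=0.$$
Given $\eta>0$, after discarding finitely many terms we have
$$\inf_i\liminf_jd(g_i,g_j)\le\max\{\tau,\eta\},\qquad\text{where }\tau:=\inf_i\liminf_j\|y_i-y_j\|\le2b.$$
Furthermore $d(w,g_i)\le\max\{\|x+y_i\|,(a^2+ab+b^2)^{1/2}\}$. The inequality \eqref{umbel} in $X$ gives, for large $K$,
$$2^{-p}\inf_i\|x+y_i\|^p+K^{-p}\tau^p\le\tfrac12(a^p+b^p).$$
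The inequality $(a^2+ab+b^2)^{1/2}\le a+b$ is strict unless $ab=0$, and $2^{-p}(a+b)^p\le\frac12(a^p+b^p)$ is strict unless $a=b$. By homogeneity and compactness there is $\varepsilon=\varepsilon(p)>0$ with
$$2^{-p}(a^2+ab+b^2)^{p/2}\le\tfrac12(a^p+b^p)-\varepsilon b^p.$$
Choose $K$ so that also $(2/K)^p\le\varepsilon$. Then the left side of \eqref{umbel} for the original sequence is at most $\frac12(a^p+b^p)+(\eta/K)^p$. Let $\eta\to0$.
\end{proof}

Apply \eqref{umbel} to a non-contractive $L$-Lipschitz map of the countable star, with $z$ the image of the center and $w$ the image of one leaf. It shows that the image of some other leaf is within $2(L-\gamma L^{1-p})$ of $w$, where $\gamma>0$ depends only on $p$ and $K$. This is the umbel pedicel bending lemma of \cite{B}, and the parasol version follows from the triangle inequality. The self-improvement arguments of \cite{B} use nothing else about the target, so they apply to $\bh(\omega)$. Together with Theorem \ref{dichotomy} we obtain the following.

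\begin{corollary}\label{graph}
The countable graph $G(\omega_0)$ is umbel $2$-convex, and it contains neither the countably branching trees nor the parasol graphs with bounded distortion. Nevertheless $c_Y(G(\omega_0))=\infty$ for every $Y\in\cC_{(\beta)}$.
\end{corollary}

Thus umbel convexity, which characterizes property $(\beta)$ up to renorming among Banach spaces, does not characterize the graphs that embed into such spaces. This is so even for a graph quasi-isometric to a homogeneous length space. The Heisenberg group supplies a separate obstruction in the asymptotic theory, as it does in the local one.

\subsection{Finite determinacy of bi-Lipschitz embeddability problems}
Ostrovskii \cite{O} proved that a locally finite metric space embeds bi-Lipschitzly into a Banach space as soon as its finite subsets do so with bounded distortion. In \cite{B} the countably branching tree is used to show that this fails for graphs of infinite degree. Every finite metric space is isometric to a subset of $E$, so Corollary \ref{graph} shows that the failure persists among umbel convex graphs, where that example is not available. Corollary \ref{sharp} measures it exactly for $\Gamma$: the finite subsets of $\Gamma_R$ have distortion $1$ in $E$, while $\Gamma_R$ itself has distortion of order $\sqrt{\log R/\log\log R}$.

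The failure is not detected by finitely generated subgroups either. The group $\Gamma$ is the increasing union of the finite-dimensional discrete Heisenberg groups supported on the first $k$ coordinates. These are locally finite, so by \cite{BL} they embed into $E$ with a distortion independent of $k$. Their union embeds into no reflexive a.u.c.\ space.

\end{document}
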